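\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{clproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\chis}{\chi_{\mathrm{sub}}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\wcol}{\mathrm{wcol}}

\title{Almost linear bounds for subcolorings of graph powers\\ on proper minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{subcoloring} of a graph is a vertex coloring in which every color class induces a disjoint union of cliques. Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk, and Zhu proved that the $d$-th powers of graphs from a class of bounded expansion have subcolorings with a number of colors that depends only on the class and on $d$. The known bounds on this number are cubic in $d$ for planar graphs, and for minor-closed classes they are polynomials whose degree grows with the excluded minor.
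In this paper, we prove that the right exponent is always $1$: on every proper minor-closed class, $\Oh(d\log^c d)$ colors suffice for some constant $c$, while already trees require $\Omega(d)$ colors. For graphs of treewidth $k$ we determine the exact order of growth, which is $\Theta(d\log^{k-1}d)$. For planar graphs, and on every fixed surface, it lies between $d\log d$ and $d\log^3 d$.
As an application, we show that graphs from a proper minor-closed class have $r$-neighborhood covers of radius $2r$ whose degree is almost linear in $r$.
\end{abstract}

\section{Introduction}

The \emph{$d$-th power} $G^d$ of a graph $G$ is the graph on $V(G)$ in which two distinct vertices are adjacent if their distance in $G$ is at most $d$. Powers of sparse graphs need not be sparse: the square of a star is complete. In particular, their chromatic number is unbounded. One may still hope that large cliques are the only source of density, and the following relaxation of proper colorings gives a way to express this.

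\begin{definition}[\cite{AJHL}]
A \emph{subcoloring} of a graph $G$ is a coloring of its vertices in which every color class induces a disjoint union of cliques. Equivalently, no induced path on three vertices is monochromatic. The least number of colors in a subcoloring is the \emph{subchromatic number} $\chis(G)$.
\end{definition}

Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk, and Zhu bounded the subchromatic number of powers in terms of the \emph{weak coloring numbers} $\wcol_r$. We will not need the definition of these parameters. They are bounded, for each fixed $r$, on every class of bounded expansion.

\begin{theorem}[\cite{NOPZ}]\label{thm:nopz}
For every graph $G$ and every $d\ge 1$ we have $\chis(G^d)\le \wcol_{2d}(G)$.
\end{theorem}

Together with the estimates of~\cite{GKRSS,HOQRS}, this gives $\Oh(d^k)$ colors for graphs of treewidth $k$, $\Oh(d^3)$ colors for graphs on a fixed surface, and $\Oh(d^{h-1})$ colors for $K_h$-minor-free graphs. The problem of finding tight bounds was raised in~\cite{NOPZ} for squares of planar graphs. Cort\'es, Kumar, Moore, Ossona de Mendez, and Quiroz~\cite{CKMOQ} made progress on that case. They also improved the bounds for every $d$ in all the classes above, but the three exponents stayed the same.

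Better estimates of weak coloring numbers, such as those in~\cite{HLMR}, cannot remove the dependence of the exponent on the class, because $\wcol_r$ can be as large as $\binom{r+k}{k}$ for graphs of treewidth $k$~\cite{GKRSS}. This leaves open how $\chis(G^d)$ really grows with $d$, even for planar graphs or for graphs of bounded treewidth.

\paragraph{Our results.}
We determine the growth up to polylogarithmic factors for every proper minor-closed class that contains all trees. In the following statements $d\ge 2$, and the hidden constants depend only on the class.

\begin{theorem}\label{thm:minor}
For every proper minor-closed class $\Cc$ there is a constant $c$ such that $\chis(G^d)=\Oh(d\log^c d)$ for all $G\in\Cc$.
\end{theorem}

\begin{theorem}\label{thm:genus}
For every surface $\Sigma$ and all graphs $G$ embeddable in $\Sigma$ we have $\chis(G^d)=\Oh(d\log^3 d)$.
\end{theorem}

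\begin{theorem}\label{thm:tw}
For every fixed $k\ge1$, the maximum of $\chis(G^d)$ over graphs $G$ of treewidth at most $k$ is $\Theta(d\log^{k-1}d)$.
\end{theorem}

Graphs of treewidth $2$ are planar, so powers of planar graphs may need $\Omega(d\log d)$ colors. Similarly, the constant $c$ in Theorem~\ref{thm:minor} must be at least $h-3$ for the class of $K_h$-minor-free graphs. We do not determine the exact power of the logarithm in these two cases.

\paragraph{Our techniques.}
Instead of coloring vertices of a power, we color balls. Each ball also receives a \emph{hub}, which is one of its vertices, and we require that intersecting balls of the same color have the same hub. The usual choice of a hub is the extreme vertex of the ball in a fixed ordering~\cite{GKS,HKQ,NOPZ}. Conflicts between hubs are then counted by weak reachability, that is, by counting the extreme vertices of \emph{paths}.

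Our first tool, Lemma~\ref{lem:tops}, shows that \emph{balls} have far fewer extreme vertices than paths. The reason is a doubling effect. If the route from the center of a ball to a given set runs along a shortest path for $\sigma$ steps, then the ball also contains the next $\sigma$ vertices of that path in the opposite direction. As a result, each additional vertex in a separator costs a factor of $\log d$ rather than a factor of $d$. This already gives the upper bound for bounded treewidth. The lower bound shows that each of these logarithms can be forced.

Separators in planar graphs are not of constant size, and here we need a second tool. Lemma~\ref{lem:pierce} states that in a graph excluding a minor, all balls that meet a set of $N$ vertices can be colored with $\Oh(\log N)$ colors. Its proof repeatedly removes an independent set of a Voronoi diagram, as in the conflict-free colorings of Even et al.~\cite{ELRS}. In each round, new hubs are chosen by a fixed point argument. We also use the packing--covering theorem for balls of Bousquet et al.~\cite{BCEJLMP} and random sampling in the style of Clarkson and Shor~\cite{CS}.

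We combine the two tools through a decomposition into parts of polynomial size, and then pass to surfaces and to tree decompositions of bounded adhesion. The route through groups of consecutive layers and the structure theorem is the one used by Pilipczuk and Siebertz for centered colorings~\cite{PS}. Their last step costs a polynomial factor, which we cannot afford. We avoid it by applying Lemma~\ref{lem:tops} once, to an auxiliary graph that represents a whole branch of the tree decomposition.

\paragraph{Applications.}
An \emph{$r$-neighborhood cover} of $G$ is a family of vertex sets, called \emph{clusters}, such that every ball of radius $r$ is contained in a cluster. Its \emph{radius} is the largest radius of a subgraph induced by a cluster, and its \emph{degree} is the largest number of clusters containing one vertex. Grohe, Kreutzer, and Siebertz~\cite{GKS} constructed such covers with radius $2r$ and degree $\wcol_{2r}(G)$. Our colorings give the following improvement.

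\begin{theorem}\label{thm:cover}
For every proper minor-closed class $\Cc$ there is a constant $c$ such that for all $r\ge 2$, every $G\in\Cc$ has an $r$-neighborhood cover of radius at most $2r$ and degree $\Oh(r\log^c r)$. One can take $c=3$ for graphs on a fixed surface and $c=k-1$ for graphs of treewidth $k\ge 1$.
\end{theorem}

\section{Coloring constructions}\label{sec:tools}

\paragraph{Preliminaries.}
Graphs are finite and simple, and logarithms are binary. For a vertex set $A$, we write $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$. For an integer $\rho\ge0$, the \emph{ball} $B_G(v,\rho)$ is the set of vertices at distance at most $\rho$ from $v$. Every ball comes with a specified center and radius. A ball contains every shortest path from its center to one of its vertices, and two balls intersect exactly when the distance between their centers is at most the sum of their radii. The \emph{reach} of $B_G(v,\rho)$ at a vertex $u$ is the number $\rho-\dist(v,u)$.

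\begin{definition}
A \emph{hub coloring} of a family of balls assigns to each ball a color and one of its vertices, called its \emph{hub}, so that any two intersecting balls of the same color have the same hub. By $\hub_r(G)$ we denote the least number of colors in a hub coloring of all balls of radius at most $r$ in $G$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $G'$ be obtained from $G$ by subdividing every edge once. Then $\chis(G^d)\le\hub_d(G')$. Moreover, $G$ has an $r$-neighborhood cover of radius at most $2r$ and degree at most $\hub_r(G)$.
\end{lemma}
\begin{proof}
Two distinct vertices $u,v$ are adjacent in $G^d$ if and only if $B_{G'}(u,d)$ and $B_{G'}(v,d)$ intersect. Give each vertex the color of its ball. Within one color class, two vertices are then adjacent exactly when their balls have the same hub, so we obtain a subcoloring.

For the cover, form one cluster for each color and hub, namely the union of all balls with that color and hub. Each vertex of a cluster is joined to the hub by a path of length at most $2r$ inside the cluster. Different clusters of one color are disjoint.
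\end{proof}

Subdividing edges preserves embeddability in a surface, having treewidth at most $k$ for $k\ge1$, and excluding a $K_h$ minor for $h\ge4$. Hence all our upper bounds, including Theorem~\ref{thm:cover}, follow from the corresponding bounds on $\hub_r$. We now develop three tools for proving such bounds.

\subsection{Counting the tops of balls}

A \emph{height function} on $G$ is a map $\iota\colon V(G)\to\{0,1,2,\ldots\}$. For $n\ge0$ we put
\[
V_n=\{v : \iota(v)\le n\}\qquad\text{and}\qquad J_n=\{v\in N(V_n) : \iota(v)\ge n+2\}.
\]
The \emph{width} of $\iota$ is $\max_n|J_n|$. Note that there is no restriction on the neighbors of $V_n$ of height $n+1$. The \emph{top} of a ball is the largest height of its vertices. Let
\[
f_k(r)=3\cdot 11^k\cdot r\log^k(4r).
\]

\begin{lemma}\label{lem:tops}
Let $\iota$ be a height function of width at most $k$ on a graph $G$, and let $m\ge0$ and $r\ge1$. Then at most $f_k(r)$ integers $\tau\ge m$ are tops of balls of radius at most $r$ that meet $V_m$.
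\end{lemma}
\begin{proof}
We use induction on $k$. If $k=0$, then the height changes by at most $1$ along each edge. All the tops in question lie between $m$ and $m+2r$, so there are at most $3r$ of them.

Let $k\ge1$. The induction hypothesis will be used in the following form.

\begin{claim}\label{cl:delete}
Let $Y\subseteq V(G)$, let $m'\ge0$ and $\rho\ge1$, and let $I$ be a set of integers $n\ge m'$ such that $Y$ meets $J_n$ for each $n\in I$. Then at most $f_{k-1}(\rho)$ elements of $I$ are tops of balls of $G-Y$ that have radius at most $\rho$ and meet $V_{m'}$.
\end{claim}
\begin{clproof}
Write $I=\{n_0<\dots<n_t\}$. For a vertex $v$ of $G-Y$, let $\iota'(v)$ be the least $j$ with $\iota(v)\le n_j$, or $t+1$ if there is none. Define $V'_j$ and $J'_j$ from $\iota'$ in $G-Y$. For $j<t$ we have $V'_j=V_{n_j}\setminus Y$ and $J'_j\subseteq J_{n_j}\setminus Y$, and for $j\ge t$ the set $J'_j$ is empty. So $\iota'$ has width at most $k-1$. A ball of $G-Y$ that meets $V_{m'}$ and has top $n_j$ meets $V'_0$ and has top $j$ with respect to $\iota'$. The induction hypothesis applies.
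\end{clproof}

Let $T$ consist of all the integers that we count, except for the largest one. For $\tau\in T$ let $\gap(\tau)$ be the distance between $V_m$ and $V(G)\setminus V_\tau$. Some ball of radius at most $r$ meets both sets, so $1\le\gap(\tau)\le2r$. For each power of two $\sigma\le 2r$, put
\[
T_\sigma=\{\tau\in T : \sigma\le\gap(\tau)<2\sigma\}.
\]
Let $\Lambda=\log(4r)$ and $c=3\cdot11^{k-1}$.

\begin{claim}\label{cl:scale}
$|T_\sigma|\le \sigma+cr\Lambda^{k-1}+2c\sigma\Lambda^k$.
\end{claim}
\begin{clproof}
Assume that $T_\sigma$ is nonempty and let $b=\max T_\sigma$. Take a shortest path $P=p_0p_1\ldots p_\ell$ from $V_m$ to $V(G)\setminus V_b$. Then $\sigma\le\ell<2\sigma$, and $p_i$ is at distance $i$ from $V_m$. Put $Y=\{p_\sigma,\ldots,p_\ell\}$.

For $\tau\in T_\sigma$, the first vertex of $P$ outside $V_\tau$ lies in $Y$, because $\gap(\tau)\ge\sigma$. This vertex either has height $\tau+1$ or belongs to $J_\tau$. The first case occurs for at most $|Y|\le\sigma$ values of $\tau$. Let $I$ be the set of the other values in $T_\sigma$, so that $Y$ meets $J_\tau$ for all $\tau\in I$.

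Consider $\tau\in I$ and a ball $B=B_G(v,\rho)$ with $\rho\le r$ that meets $V_m$ and has top $\tau$. Since $\iota(p_\ell)>b\ge\tau$, we have $p_\ell\notin B$. It follows that every shortest path from $v$ to $V_m$ avoids $Y$. Indeed, if such a path contained $p_i$ with $i\ge\sigma$, then $\dist(v,p_i)+i\le\rho$, and so
\[
\dist(v,p_\ell)\le(\rho-i)+(\ell-i)\le\rho .
\]
Choose $z\in B$ of height $\tau$ and a shortest path $Q$ from $v$ to $z$.

Suppose first that $Q$ avoids $Y$. Then $B_{G-Y}(v,\rho)$ is a subset of $B$ that contains $z$ and meets $V_m$, so its top is $\tau$. By Claim~\ref{cl:delete}, this case accounts for at most $f_{k-1}(r)=cr\Lambda^{k-1}$ values of $\tau$.

Otherwise, let $p_i$ be the last vertex of $Q$ in $Y$, and let $s=\dist(p_i,z)\le r$. Then $B_G(p_i,s)\subseteq B$. As $p_\ell\notin B$, this gives $s<\ell-i<\sigma$. Let $j=\lfloor\log s\rfloor$ if $s\ge1$, and $j=0$ if $s=0$. Thus $2^j\le\sigma$ and $2^j-1\le s<2^{j+1}$. Divide $Y$ into at most $\sigma/2^j$ \emph{segments}, by grouping the vertices $p_a$ according to $\lfloor a/2^j\rfloor$. Let $S$ be the segment containing $p_i$, and let $m'$ be the largest height in $S$. We have $S\subseteq B_G(p_i,s)\subseteq B$, so $m'\le\tau$.

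For $n\ge m'$ the set $J_n$ is disjoint from $S$. Hence $Y\setminus S$ meets $J_n$ for all $n\in I$ with $n\ge m'$. The ball with center $p_i$ and radius $s$ in $G-(Y\setminus S)$ is a subset of $B$, contains $z$, and meets $V_{m'}$. By Claim~\ref{cl:delete}, one choice of $j$ and $S$ accounts for at most
\[
f_{k-1}(\min(r,2^{j+1}))\le c\,2^{j+1}\Lambda^{k-1}
\]
values of $\tau$. There are at most $\Lambda$ choices of $j$, each with at most $\sigma/2^j$ segments. This gives the last term of the bound.
\end{clproof}

There are at most $\Lambda$ values of $\sigma$, and their sum is at most $4r$. Therefore
\[
|T|+1\le 1+4r+cr\Lambda^k+8cr\Lambda^k\le 11c\,r\Lambda^k=f_k(r).\qedhere
\]
\end{proof}

\subsection{Balls meeting a small set}

\begin{lemma}\label{lem:pierce}
Let $G$ be a $K_h$-minor-free graph and let $S$ be a nonempty set of its vertices. Then the family of all balls meeting $S$ has a hub coloring with $\Oh_h(\log(2|S|))$ colors.
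\end{lemma}

Throughout this subsection $G$ is $K_h$-minor-free. We may assume that it is connected, and we fix a linear order of $V(G)$ for breaking ties. By a theorem of Mader~\cite{Mader}, there is a positive integer $\delta=\delta(h)$ such that every minor of $G$ on $n$ vertices has at most $\delta n$ edges. We also need the following result.

\begin{theorem}[Bousquet et al.~\cite{BCEJLMP}]\label{thm:pack}
For every $h$ there is a positive integer $\gamma$ with the following property. If a family of balls, of arbitrary radii, in a $K_h$-minor-free graph has at most $\nu$ pairwise disjoint members, then some set of at most $\gamma\nu$ vertices meets all its members.
\end{theorem}

We start with two facts about Voronoi cells. The first is standard, and the second is a variant of an argument from~\cite{BCEJLMP}, for unions of balls.

\begin{lemma}\label{lem:voronoi}
For every nonempty $S\subseteq V(G)$ there is a minor $M(S)$ of $G$ with vertex set $S$ such that every ball containing at least two vertices of $S$ contains both ends of an edge of $M(S)$.
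\end{lemma}
\begin{proof}
Let every vertex rank the elements of $S$ by distance, with ties broken by the fixed order. The \emph{cell} of $z\in S$ consists of the vertices that rank $z$ first. By the triangle inequality, if $v$ ranks $z$ before $y$, then so does every vertex on a shortest path from $v$ to $z$. Hence the cells are connected, and we let $M(S)$ be the result of contracting them.

Suppose a ball with center $v$ contains at least two vertices of $S$. Then it contains the two vertices $z,z'$ that $v$ ranks first and second. A shortest path from $v$ to $z'$ stays in the cells of $z$ and $z'$ and visits both, so $zz'$ is an edge of $M(S)$.
\end{proof}

\begin{lemma}\label{lem:ply}
Let $I\subseteq V(G)$, and let $\Aa$ be a family of balls, each containing exactly one vertex of $I$. For $z\in I$ let $K_z$ be the union of the balls of $\Aa$ that contain $z$. If every vertex lies in at most $D$ of the sets $K_z$, where $D\ge2$, then $\Aa$ has a hub coloring with at most $2e\delta D+1$ colors.
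\end{lemma}
\begin{proof}
We may assume that all the sets $K_z$ are nonempty. It suffices to show that their intersection graph is $2e\delta D$-degenerate, since we can then color it properly and use $z$ as the hub of the balls that contain it.

Let $g_z(u)$ be the largest reach at $u$ of a ball of $\Aa$ containing $z$. The function $g_z$ changes by at most $1$ along each edge, and $K_z=\{u:g_z(u)\ge0\}$. Fix $J\subseteq I$. For $y,z\in J$, say that $z$ \emph{beats} $y$ at $u$ if $g_z(u)>g_y(u)$, or if the values are equal and $z$ comes first in the fixed order. The \emph{cell} of $z$ consists of the vertices of $K_z$ at which $z$ beats all other elements of $J$. We make two observations.
\begin{enumerate}
\item[(a)] Suppose $g_z(u)$ is attained by a ball with center $v$. Along a shortest path from $u$ to $v$ the function $g_z$ grows by $1$ in each step. So if $z$ beats $y$ at $u$, then it does so on the whole path.
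\item[(b)] If $B_G(v,\rho)\in\Aa$ contains $z\in J$, then every vertex $u$ on a shortest path from $v$ to $z$ lies in the cell of $z$. Indeed, $g_y(u)\ge g_z(u)$ implies $g_y(z)\ge\rho-\dist(v,z)\ge0$. This means that $z\in K_y$, and hence $y=z$.
\end{enumerate}
By (a) and (b), the cells are connected. Now suppose that a vertex $x$ lies in $K_z\cap K_{z'}$ for distinct $z,z'\in J$, and in no other set $K_y$ with $y\in J$. Say that $x$ is in the cell of $z$. By (a) and (b), a shortest path from $x$ to the center of a ball attaining $g_{z'}(x)$ stays in the cells of $z$ and $z'$ and ends in the latter. So these two cells are adjacent.

Finally, let $I_0\subseteq I$ span $m$ edges of the intersection graph. Choose $J\subseteq I_0$ at random, keeping each element independently with probability $1/D$. For each edge $zz'$ fix a vertex $x\in K_z\cap K_{z'}$. With probability at least $D^{-2}(1-1/D)^{D-2}\ge 1/(eD^2)$, the elements $z$ and $z'$ are kept and no other $y$ with $x\in K_y$ is kept. In this event their cells are adjacent. The cells form a minor of $G$, so taking expectations gives $m/(eD^2)\le\delta|I_0|/D$. Thus $m\le e\delta D|I_0|$, as required.
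\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pierce}]
We construct a set $S'$ with $|S'|\le(1-\frac1{4\delta+2})|S|$ such that the balls meeting $S$ but not $S'$ have a hub coloring with $\Oh_h(1)$ colors. The lemma follows by repeating this with $S'$ in place of $S$ and with new colors, until the set becomes empty.

The graph $M(S)$ is $2\delta$-degenerate, so it has an independent set $I$ with $|I|\ge|S|/(2\delta+1)$. Let $\Aa$ be the family of balls that meet $S$ and avoid $S\setminus I$. By Lemma~\ref{lem:voronoi}, each of them contains exactly one vertex of $I$. To apply Lemma~\ref{lem:ply}, we have to discard some of these balls.

Put $C=\delta(1+4\gamma)$. For a weight function $w\colon V(G)\to[0,1]$, write $w(B)=\sum_{u\in B}w(u)$ and define
\[
\varphi_w(x)=\sum_{z\in I}\max\bigl(\{0\}\cup\{1-w(B) : B\in\Aa,\ x,z\in B\}\bigr).
\]

\begin{claim}\label{cl:fixed}
There is a weight function $w$ such that $\varphi_w(x)\le C$ for every vertex $x$, with equality whenever $w(x)>0$.
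\end{claim}
\begin{clproof}
The map that sends $w$ to the function $x\mapsto\min(1,\max(0,w(x)+\varphi_w(x)-C))$ is a continuous map from the cube $[0,1]^{V(G)}$ to itself. By Brouwer's theorem it has a fixed point $w$. If $w(x)=1$, then $\varphi_w(x)=0$ and the new value at $x$ is $0$, which is a contradiction. So $w(x)<1$ for all $x$. Now $\varphi_w(x)>C$ would increase the value at $x$, and $\varphi_w(x)<C$ would decrease it unless $w(x)=0$.
\end{clproof}

Fix such a function $w$ and let $W=w(V(G))$. For $x\in I$ we have $\varphi_w(x)\le1<C$, so $w$ vanishes on $I$.

\begin{claim}\label{cl:weight}
$W\le|I|/(4\gamma)$.
\end{claim}
\begin{clproof}
Form a random set $R$ by including each vertex $x$ independently with probability $w(x)$. Let $x\notin I$ and $z\in I$, and let $B\in\Aa$ contain both. With probability at least $w(x)(1-w(B))$ we have $B\cap R=\{x\}$. In this event $B\cap(I\cup R)=\{x,z\}$, so $xz$ is an edge of $M(I\cup R)$. For each pair $(x,z)$ take the ball $B$ of least weight. Summing over all pairs, we get
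\[
CW=\sum_x w(x)\varphi_w(x)\le\mathbb{E}\,|E(M(I\cup R))|\le\delta(|I|+W).
\]
The claim follows from the choice of $C$.
\end{clproof}

Among the balls $B$ with $w(B)\ge\frac12$, at most $2W$ are pairwise disjoint. By Theorem~\ref{thm:pack} and Claim~\ref{cl:weight}, all of them are met by a set $X$ with $|X|\le|I|/2$. We put $S'=(S\setminus I)\cup X$, and this set has the required size.

The balls meeting $S$ but not $S'$ belong to $\Aa$ and have weight less than $\frac12$. Define the sets $K_z$ from these balls. If $x\in K_z$, then $z$ contributes more than $\frac12$ to $\varphi_w(x)$. By Claim~\ref{cl:fixed}, each vertex therefore lies in at most $2C$ of the sets $K_z$, and Lemma~\ref{lem:ply} gives the required coloring.
\end{proof}

\subsection{Hierarchies}

The two previous tools fit together through the following notion. Two nodes of a rooted forest are \emph{comparable} if they are equal or one is an ancestor of the other.

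\begin{definition}
An \emph{$(N,k)$-hierarchy} of $G$ is a partition of $V(G)$ into nonempty \emph{parts} of size at most $N$, together with a rooted forest whose nodes are the parts. Writing $D_L$ for the union of a part $L$ and all its descendants, we require the following.
\begin{enumerate}
\item[(H1)] The ends of every edge lie in comparable parts.
\item[(H2)] For every part $L$, at most $k$ vertices of $N(D_L)$ lie outside the parent of $L$.
\end{enumerate}
\end{definition}

By (H1), every connected vertex set meets a unique part $L$ such that the set is contained in $D_L$. We call $L$ its \emph{top part}. If two connected sets intersect or are adjacent, then their top parts are comparable.

\begin{lemma}\label{lem:hier}
Suppose $G$ has an $(N,k)$-hierarchy, and let $r\ge1$. If $N=1$, then $\hub_r(G)\le f_k(r)$. If $G$ is $K_h$-minor-free, then $\hub_r(G)\le f_k(r)\cdot\Oh_h(\log(2N))$.
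\end{lemma}
\begin{proof}
Say that two distinct parts \emph{conflict} if they are the top parts of two intersecting balls of radius at most $r$. Such parts are comparable.

Fix a part $Z$, and let $Z=L_0,L_1,\ldots,L_t$ be its path to the root. The set $D_{L_t}$ is a union of components of $G$. On this set, let $\iota(v)$ be the least $n$ with $v\in D_{L_n}$. By (H2), this height function has width at most $k$. A ball with top part $L_n$ has top $n$, and if it intersects a ball with top part $Z$, then it meets $V_0=D_Z$. By Lemma~\ref{lem:tops}, the part $Z$ conflicts with at most $f_k(r)-1$ of its ancestors. So we can color the parts greedily, from the roots down, with at most $f_k(r)$ colors so that conflicting parts get different colors.

If $N=1$, we give each ball the color of its top part and use the only vertex of that part as its hub. In general, for each part $L$ we apply Lemma~\ref{lem:pierce} to the balls with top part $L$. The final color of a ball consists of the color of its top part and the color given by Lemma~\ref{lem:pierce}, and that lemma also provides its hub.
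\end{proof}

\section{Bounded treewidth graphs}\label{sec:tw}

In this section we prove Theorem~\ref{thm:tw}. The upper bound is now immediate.

\begin{lemma}\label{lem:twupper}
If $G$ has treewidth at most $k$, where $k\ge1$, then $\hub_r(G)\le f_{k-1}(r)$.
\end{lemma}
\begin{proof}
Take a chordal supergraph of $G$ with clique number at most $k+1$ and a perfect elimination ordering of it. In the associated elimination forest, the parent of a vertex $v$ is the first of its later neighbors. Every edge joins comparable vertices, and all neighbors of the subtree rooted at $v$ are later neighbors of $v$. There are at most $k$ of these, and one of them is the parent unless $v$ is a root. So the forest is a $(1,k-1)$-hierarchy, and Lemma~\ref{lem:hier} applies.
\end{proof}

For the lower bound we construct families of balls. A \emph{subcoloring} of such a family means a subcoloring of its intersection graph. The base case is in the spirit of the lower bound for exact distance colorings of trees in~\cite{BEHJ}, and the recursion resembles the one used for weak coloring numbers in~\cite{GKRSS}.

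\begin{lemma}\label{lem:twlower}
Let $k,m\ge1$ and $s=\lfloor\log(m+1)\rfloor$. There is a graph of treewidth at most $k$ with a family of balls of radius at most $2m$, every subcoloring of which uses at least $Q=m\binom{s+k-1}{k-1}$ colors.
\end{lemma}
\begin{proof}
An \emph{$(R,q)$-gadget} consists of a graph, a family of balls of radius at most $2m$, and a set of vertices called \emph{ports}, with the following properties.
\begin{enumerate}
\item[(G1)] Every ball has reach at most $R$ at every port.
\item[(G2)] For every subcoloring with at most $Q$ colors, there are a port and $q$ balls of pairwise different colors that all have reach exactly $R$ at this port.
\end{enumerate}

\begin{claim}\label{cl:tree}
For $0\le R\le m$ there is an $(R,m)$-gadget whose graph is a tree.
\end{claim}
\begin{clproof}
Take the complete $(Q^m+1)$-ary tree of depth $2m+R$, and let its leaves be the ports. The \emph{level} of a vertex is its distance from the leaves below it. For each vertex $x$ of level $t\in\{1,\ldots,m\}$ we include the ball with center $x$ and radius $t+R$. Its reach is $R$ at the leaves below $x$ and smaller at all other leaves, so (G1) holds.

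Fix a subcoloring with at most $Q$ colors. Label each leaf by the sequence of colors of the balls centered at its ancestors of levels $1,\ldots,m$. Going up the tree, give each inner vertex a label shared by two of its children. Such a label exists because there are at most $Q^m$ labels. Let $\theta=(\theta_1,\ldots,\theta_m)$ be the label of the root. By descending through vertices labeled $\theta$, we find for every positive level two leaves labeled $\theta$ whose lowest common ancestor has that level.

Suppose $\theta_{t'}=\theta_t$ for some $t'<t$. Take leaves $\pi,\pi'$ labeled $\theta$ whose lowest common ancestor has level $2t+R$. Let $x$ and $x'$ be the ancestors of $\pi$ of levels $t$ and $t'$, and let $y$ be the ancestor of $\pi'$ of level $t$. The balls at $x$ and $x'$ share $\pi$. The balls at $x$ and $y$ intersect, since $\dist(x,y)=2t+2R$. The balls at $x'$ and $y$ are disjoint, since
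\[
\dist(x',y)=3t-t'+2R>t+t'+2R.
\]
These three balls form a monochromatic induced path, which is a contradiction. So the entries of $\theta$ are pairwise different, and any leaf labeled $\theta$ witnesses (G2).
\end{clproof}

\begin{claim}\label{cl:compose}
Let $p\ge2$. Suppose there are a $(2R+1,q)$-gadget $A$ of treewidth at most $p$ and an $(R,q')$-gadget $A'$ of treewidth at most $p-1$. Then there is an $(R,q+q')$-gadget of treewidth at most $p$.
\end{claim}
\begin{clproof}
For each port $\pi$ of $A$ take $q+1$ new copies of $A'$, and join $\pi$ to every port of these copies by a new path of length $R+1$. Keep the centers and radii of all balls. The new ports are the ports of the copies. Each copy, together with $\pi$ and the connecting paths, has treewidth at most $p$ and is attached to the rest only at $\pi$. So the new graph has treewidth at most $p$.

By (G1), no ball of a copy contains the vertex $\pi$ to which this copy is attached. Hence balls of different copies are disjoint, and within one copy neither the intersection graph nor the nonnegative reaches at ports have changed. Distances in $A$ have not changed either. The reach of a ball of $A$ at a new port joined to $\pi$ is its reach at $\pi$ minus $R+1$, which is at most $R$. This proves (G1).

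Consider a subcoloring with at most $Q$ colors. There are a port $\pi$ of $A$ and $q$ balls of $A$, of different colors, with reach $2R+1$ at $\pi$. They have reach exactly $R$ at all ports of the copies attached to $\pi$. In each of these $q+1$ copies, choose a port and $q'$ balls as in (G2). The color of any one of the $q$ balls occurs on the chosen balls of at most one copy, as otherwise we would get a monochromatic induced path on three vertices. So in some copy the chosen balls avoid all these $q$ colors. Its chosen port witnesses (G2).
\end{clproof}

Let $R_j=2^j-1$ for $0\le j\le s$, so that $R_j\le m$ and $R_{j+1}=2R_j+1$. We claim that for all $p\ge1$ and $0\le j\le s$ there is an $\bigl(R_j,\,m\binom{s-j+p-1}{p-1}\bigr)$-gadget of treewidth at most $p$. If $p=1$ or $j=s$, this is Claim~\ref{cl:tree}. Otherwise we apply Claim~\ref{cl:compose} to the gadgets for $(p,j+1)$ and $(p-1,j)$ and use Pascal's rule. The gadget for $p=k$ and $j=0$ proves the lemma.
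\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
The upper bound follows from Lemmas~\ref{lem:reduce} and~\ref{lem:twupper}. For the lower bound, let $d\ge10$, put $r=\lfloor d/2\rfloor$, and apply Lemma~\ref{lem:twlower} with $m=\lfloor(r-1)/4\rfloor$. Subdivide every edge of the resulting graph once. Then, for each ball of the family, with center $v$ and radius $\rho$, attach to $v$ a new path of length $r-2\rho\ge1$. The graph $G$ obtained in this way has treewidth at most $k$.

Consider two balls with radii $\rho,\rho'$ whose centers were at distance $a$ in the original graph. The free ends of their paths are at distance $2r+2(a-\rho-\rho')$ in $G$. This number is even, so it is at most $d$ exactly when $a\le\rho+\rho'$. Hence the intersection graph of the family is an induced subgraph of $G^d$, and
\[
\chis(G^d)\ge m\binom{s+k-1}{k-1}=\Omega(d\log^{k-1}d).\qedhere
\]
\end{proof}

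\section{Bounded genus graphs}\label{sec:genus}

We next show that when a complete bipartite minor is excluded, the treewidth affects only the size of the parts of a hierarchy. The proof uses the familiar step of hitting a family of connected subgraphs by a few bags; compare~\cite{ISW}.

\begin{lemma}\label{lem:build}
Fix $k$ and $t$. Every graph of treewidth less than $w$ with no $K_{k+1,t}$ minor has an $(N,k)$-hierarchy with $N=\Oh(w^{k+2})$.
\end{lemma}
\begin{proof}
Fix a rooted tree decomposition with bags of size at most $w$, and put $\nu=(t-1)\binom{2w+k}{k+1}$. We build the hierarchy from the roots down. In each step we are given a connected set $C$ with $|N(C)|\le2w+k$, and we choose a part $L\subseteq C$ that will satisfy $D_L=C$. Initially, $C$ is a component of the graph.

Call a connected subset of $C$ \emph{bad} if it has at least $k+1$ neighbors in $N(C)$. Among any $\nu+1$ disjoint bad sets, some $t$ would have $k+1$ common neighbors in $N(C)$, giving a $K_{k+1,t}$ minor. So there are at most $\nu$ disjoint bad sets. The nodes whose bags meet a connected set form a subtree. In a tree, every family of subtrees with at most $\nu$ disjoint members can be hit by $\nu$ nodes. Hence there are at most $\nu$ nodes whose bags together meet all bad sets.

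Add one node whose bag meets $C$, and close the set of nodes under taking lowest common ancestors. This gives a set $F$ of at most $2\nu+2$ nodes such that every component of the tree minus $F$ is adjacent to at most two nodes of $F$. Let $L$ consist of the vertices of $C$ that lie in bags of $F$. Then $1\le|L|\le(2\nu+2)w$.

Let $C'$ be a component of the subgraph induced by $C\setminus L$. It is not bad, so it has at most $k$ neighbors in $N(C)$. All its other neighbors lie in $L$. The nodes whose bags meet $C'$ belong to one component of the tree minus $F$, so these other neighbors lie in two bags. Thus $|N(C')|\le2w+k$. We continue with each such $C'$ and make the part chosen for it a child of $L$. Conditions (H1) and (H2) follow from the construction.
\end{proof}

Following Grohe~\cite{Grohe}, let $\Ll(\lambda)$ be the class of graphs $H$ such that in every minor of $H$, every ball of radius $\rho$ induces a subgraph of treewidth at most $\lambda\rho$. Eppstein~\cite{Eppstein} proved that the graphs embeddable in a fixed surface belong to $\Ll(\lambda)$ for some $\lambda$.

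Let $H\in\Ll(\lambda)$. Choose a root in each component of $H$, and let the \emph{$i$-th layer} be the set of vertices at distance $i$ from their root. Any $\ell$ consecutive layers induce a subgraph of treewidth at most $\lambda\ell$, as one sees by contracting the earlier layers in each component.

Given $r$, put $q=2r+3$. For $a\in\{0,1\}$, cut the sequence of layers just before each layer whose index is congruent to $aq$ modulo $2q$. We call the subgraphs induced by the resulting groups of layers the \emph{strips of type $a$}. The strips of one type partition $V(H)$, and each has treewidth at most $2\lambda q$. Moreover, any $q$ consecutive layers lie in a single strip of at least one of the two types.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $G$ be embeddable in a fixed surface of Euler genus $g$. By Lemma~\ref{lem:reduce}, it suffices to show that $\hub_r(G)=\Oh(r\log^3r)$ for $r\ge2$.

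A ball of radius at most $r$ lies in $2r+1$ consecutive layers. It is therefore contained in a strip, and it is a ball of that strip with the same center and radius. We use separate colors for the two types. Strips of one type are disjoint, so it is enough to bound $\hub_r$ for a single strip.

A strip has treewidth $\Oh(r)$. By Euler's formula it has no $K_{3,2g+3}$ minor, and so it also excludes a fixed clique minor. Lemma~\ref{lem:build} gives an $(\Oh(r^4),2)$-hierarchy, and Lemma~\ref{lem:hier} gives a hub coloring with $f_2(r)\cdot\Oh(\log r)=\Oh(r\log^3r)$ colors.
\end{proof}

\section{Proper minor-closed classes}\label{sec:minor}

Consider a rooted tree decomposition of $G$ with bags $\beta(x)$. The \emph{adhesion set} $\alpha(x)$ is the intersection of $\beta(x)$ with the bag of the parent of $x$, and it is empty for the root. The \emph{torso} at $x$ is obtained from $G[\beta(x)]$ by making $\alpha(x)$, and $\alpha(w)$ for each child $w$ of $x$, into cliques. We use the following consequence of the structure theorem of Robertson and Seymour.

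\begin{theorem}[Grohe~{\cite[Theorem 4.2]{Grohe}}]\label{thm:grohe}
For every proper minor-closed class $\Cc$ there are $\lambda$ and $\mu$ such that every $G\in\Cc$ has a tree decomposition in which every torso belongs to $\Ll(\lambda)$ after deleting at most $\mu$ vertices.
\end{theorem}

Adhesion sets are cliques in torsos, so here they have size at most $\lambda+\mu+1$. Let $A_x$ be the set deleted from the torso at $x$. Insert directly above each node $x$ a new node with bag $\alpha(x)\cup A_x$, and replace $\lambda$ by $\max(\lambda,\mu,1)$. For the new decomposition, put
\[
M_x=\beta(x)\setminus\alpha(x),
\]
and let $H_x$ be the subgraph of the torso at $x$ induced by $M_x$. Now all adhesion sets have size at most a constant $\kappa$, and $H_x\in\Ll(\lambda)$ for every node $x$. Put $k=2\lambda$. The graph $K_{k+1,k+1}$ has radius $2$ and treewidth $k+1$, so it is not a minor of any $H_x$.

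By Lemma~\ref{lem:reduce}, the next lemma completes the proofs of Theorems~\ref{thm:minor} and~\ref{thm:cover}.

\begin{lemma}\label{lem:main}
With this notation, $\hub_r(G)=\Oh(r\log^{2\kappa+k+1}r)$ for all $G\in\Cc$ and $r\ge2$.
\end{lemma}
\begin{proof}
The sets $M_x$ partition $V(G)$. Let $C_x$ be the union of the sets $M_w$ over all nodes $w$ in the subtree rooted at $x$. Then $N(C_x)\subseteq\alpha(x)$.

Every ball $B$ of radius at most $r$ has a unique \emph{top node} $x$ such that $B\subseteq C_x$ and $B$ meets $M_x$. We call $B\cap M_x$ the \emph{trace} of $B$. If $B$ meets $C_w$ for a child $w$ of $x$, then it also meets $\alpha(w)\cap M_x$, which is a clique of $H_x$. Any excursion of a path in $B$ into $C_w$ can be shortcut within this clique. Hence the trace is connected in $H_x$, and any two of its vertices are at distance at most $2r$ in $H_x$.

It follows that the trace and all its neighbors in $H_x$ lie in $2r+3$ consecutive layers of $H_x$, and thus in one strip. Assign to $B$ the type of such a strip. We use separate colors for the two types. From now on we fix a type, and consider only balls of radius at most $r$ and strips that have this type.

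By Lemma~\ref{lem:build}, every strip of every $H_x$ has an $(N,k)$-hierarchy, where $N$ is polynomial in $r$. The parts of all these hierarchies partition $V(G)$. The \emph{top part} of a ball is the top part of its trace.

\begin{claim}\label{cl:comparable}
Suppose two balls have the same top node $x$. If they intersect, or if both meet $C_w$ for some child $w$ of $x$, then their top parts belong to the same hierarchy and are comparable in it.
\end{claim}
\begin{clproof}
Either the two traces intersect, or both meet a clique $\alpha(w)\cap M_x$. In both cases they intersect or are adjacent in $H_x$. By the choice of types, they lie in the same strip, and the claim follows from (H1).
\end{clproof}

Say that a part $L'\subseteq M_{x'}$ is \emph{above} a part $L\subseteq M_x$ if $x'$ is a proper ancestor of $x$, or if $L'$ is a proper ancestor of $L$ in a common hierarchy. This is a strict partial order. As before, two distinct parts \emph{conflict} if they are the top parts of intersecting balls. Intersecting balls have comparable top nodes, so by Claim~\ref{cl:comparable} one of two conflicting parts is above the other.

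We will show that every part conflicts with at most $f_{2\kappa+k}(r)-1$ parts above it. We can then color the parts greedily with at most $f_{2\kappa+k}(r)$ colors. As in Lemma~\ref{lem:hier}, we finish by applying Lemma~\ref{lem:pierce} in $G$ to the balls with each given top part. This multiplies the number of colors by $\Oh(\log r)$ and proves the lemma.

Fix a part $Z$ that is the top part of some ball. Let $Z\subseteq M_{x_0}$, and let $x_0,x_1,\ldots,x_t$ be the path to the root. Let $\Bb$ be the family of balls that intersect a ball with top part $Z$ and whose own top part is $Z$ or lies above $Z$. We have to show that the balls of $\Bb$ have at most $f_{2\kappa+k}(r)$ different top parts.

For each $i$, consider the balls of $\Bb$ with top node $x_i$. Their top parts form a chain in one hierarchy. For $i=0$ this holds by definition, and for $i\ge1$ it follows from Claim~\ref{cl:comparable}, since all these balls meet $C_{x_{i-1}}$. Let $L_{i,1},\ldots,L_{i,n_i}$ be the path in this hierarchy from the lowest to the highest of these parts, where $n_i=0$ if there are none. Thus $L_{0,1}=Z$.

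We set $C_{x_{-1}}=\alpha(x_{-1})=\emptyset$ and define
\[
E_i=C_{x_i}\setminus C_{x_{i-1}},\qquad Q_i=\alpha(x_{i-1})\cap E_i,\qquad Q=Q_0\cup\dots\cup Q_t.
\]
The sets $E_i$ partition $V(G)$. If an edge joins $E_i$ to $E_{i'}$ with $i<i'$, then its end in $E_{i'}$ belongs to $Q_{i'}$. Call the children of $x_i$ other than $x_{i-1}$ its \emph{side children}. For $1\le j\le n_i$ put $U_{i,j}=D_{L_{i,j}}$ and
\[
W_{i,j}=U_{i,j}\cup\bigcup\{C_w : w\text{ is a side child of }x_i\text{ and }\alpha(w)\cap U_{i,j}\ne\emptyset\}.
\]
Also put $W_{i,0}=\emptyset$. Then $W_{i,0}\subseteq W_{i,1}\subseteq\dots\subseteq W_{i,n_i}\subseteq E_i$, and
\begin{equation}\label{eq:inside}
\text{every ball with top part }L_{i,j}\text{ is contained in }C_{x_{i-1}}\cup W_{i,j}.
\end{equation}

We would like to use the sets $W_{i,j}$ to define a height function. However, many edges may join a strip to the neighboring strips, and balls with higher top nodes may use these edges. We therefore give such balls a separate copy of $E_i\setminus Q_i$ to pass through.

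Construct a graph $G^*$ as follows. Start with the subgraph of $G$ induced by $Q\cup\bigcup_i W_{i,n_i}$, whose vertices we call \emph{original}. Add a \emph{copy} $\tilde u$ of each vertex $u\in V(G)\setminus Q$. For each edge $uv$ of $G$ with $u\notin Q$, add the edge $\tilde u\tilde v$ if $v\notin Q$, and the edge $\tilde uv$ if $v\in Q$. The \emph{projection} $G^*\to G$, which fixes original vertices and sends $\tilde u$ to $u$, maps edges to edges.

Partition $V(G^*)$ into the following, possibly empty, \emph{levels}, for $0\le i\le t$:
\begin{itemize}
\item level $(i,0)$ consists of the copies of the vertices of $E_i\setminus Q_i$;
\item level $(i,j)$, for $1\le j\le n_i$, is $W_{i,j}\setminus W_{i,j-1}$;
\item level $(i,n_i+1)$ is $Q_i\setminus W_{i,n_i}$.
\end{itemize}
Number the levels consecutively from $0$, in lexicographic order. Let $\iota(u)$ be the number of the level containing $u$.

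\begin{claim}\label{cl:width}
The height function $\iota$ on $G^*$ has width at most $2\kappa+k$.
\end{claim}
\begin{clproof}
Let $n$ be the number of level $(i,j)$, and let $uy$ be an edge of $G^*$ with $u\in V_n$ and $y\notin V_n$. If $u$ and $y$ project to different sets among $E_0,\ldots,E_t$, then $y$ is an original vertex and lies in $\alpha(x_{i-1})\cup\alpha(x_i)$. This union has at most $2\kappa$ vertices, so assume that $y$ is not in it.

Then both $u$ and $y$ project to $E_i$. All copies of vertices of $E_i$ lie in $V_n$, so $y$ is original. Since $y\notin Q_i$, we have $y\in W_{i,n_i}\setminus W_{i,j}$, and $y$ is adjacent to no copy. Therefore $u\in W_{i,j}$.

If $y$ belonged to $C_w$ for a side child $w$, then $u\in C_w\cup\alpha(w)$. This would force $C_w\subseteq W_{i,j}$, which is impossible. So $y\in U_{i,n_i}$. Further, either $u\in U_{i,j}$, or $u\in C_w$ for a side child $w$ such that $\alpha(w)$ contains both $y$ and a vertex of $U_{i,j}$. In both cases $y$ is a neighbor of $U_{i,j}$ in the strip. By (H2), all but at most $k$ such neighbors lie in $L_{i,j+1}$, and these have height $n+1$.
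\end{clproof}

Let $m$ be the number of level $(0,1)$.

\begin{claim}\label{cl:lift}
If a ball $B\in\Bb$ has top part $L_{i,j}$, then some ball of $G^*$ of radius at most $r$ meets $V_m$ and has the number of level $(i,j)$ as its top.
\end{claim}
\begin{clproof}
Let $B=B_G(v,\rho)$. For $u\in B$, put $\psi(u)=\tilde u$ if $u\in C_{x_{i-1}}\setminus Q$, and $\psi(u)=u$ otherwise. By~\eqref{eq:inside}, $\psi(u)$ is a vertex of $G^*$. No edge of $G$ joins $C_{x_{i-1}}$ to $E_i\setminus Q$, so $\psi$ maps the edges of $G[B]$ to edges of $G^*$. Hence the ball $B^*=B_{G^*}(\psi(v),\rho)$ contains $\psi(B)$. In particular, it contains a vertex of $L_{i,j}$, which lies in level $(i,j)$.

Conversely, the projection maps $B^*$ into $B$. By~\eqref{eq:inside}, $B^*$ therefore contains no vertex of a later level.

Finally, $B$ intersects a ball with top part $Z$, so by~\eqref{eq:inside} it contains a vertex $u\in W_{0,1}$. The vertex $\psi(u)$ lies in level $(0,0)$ or $(0,1)$, so $B^*$ meets $V_m$.
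\end{clproof}

Different parts $L_{i,j}$ give different tops in Claim~\ref{cl:lift}, and all these tops are at least $m$. By Claim~\ref{cl:width} and Lemma~\ref{lem:tops}, there are at most $f_{2\kappa+k}(r)$ of them, as required.
\end{proof}

\section{Conclusions}

We have shown that the subchromatic number of $d$-th powers is almost linear in $d$ on every proper minor-closed class. The excluded minor influences only the power of the logarithm and the constant factor, and for bounded treewidth we found this power exactly. For planar graphs the order of growth lies between $d\log d$ and $d\log^3d$, and it would be interesting to close this gap. For $K_h$-minor-free graphs, our exponent comes from the structure theorem, and one may ask whether the lower bound $d\log^{h-3}d$ is the truth.

For bounded treewidth the coloring is greedy. In the other cases, Lemma~\ref{lem:pierce} relies on Brouwer's theorem, and we do not claim a polynomial-time algorithm. An efficient way to find the weights in Claim~\ref{cl:fixed} would be the main step towards one.

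\end{document}
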